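# Automata with stacks and queues capture first-order logic with "happened before" and modular counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollig, Fortin and Gastin proved that communicating finite-state machines with FIFO channels are expressively equivalent to existential MSO logic with the happened-before relation. We extend their theorem in two directions. The processes may use any number of unbounded stacks in addition to queues, and the first-order part of the logic may use modular counting quantifiers. In particular, visibly pushdown automata with any number of stacks are equivalent to existential MSO logic with order. For several stacks, such an equivalence was known only for two stacks and without the order.

## 1. The result

An *architecture* consists of finitely many processes and finitely many data structures. Each data structure $c$ is a queue or a stack. It has a writer process and a reader process, which coincide if $c$ is a stack.

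A *behaviour* is a nonempty finite set of events, each with a process and a letter from a finite alphabet, together with the following relations.

- The events of each process are linearly ordered, with successor relation $\to$.
- For each $c$, a relation $\lhd_c$ pairs events of the writer with events of the reader. Each event belongs to at most one such pair overall.
- Let $e\lhd_c f$ and $e'\lhd_c f'$, with $e$ before $e'$. If $c$ is a queue, then $f$ is before $f'$. If $c$ is a stack, then the events do not occur in the order $e,e',f,f'$.
- The union of $\to$ and the $\lhd_c$ is acyclic. Its reflexive transitive closure $\le$ is the *happened-before* relation.

An *automaton* has a finite message alphabet, a finite transition system with an initial state for each process, and a set of accepting tuples of states. A transition reads a letter and is either internal, writes a message to some $c$, or reads a message from some $c$. A run assigns to each event a transition of the matching letter and kind. On each process the transitions must form a path from the initial state, and paired events must use the same message. The run accepts if the tuple of last states is accepting.

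This is the model of [1, 8]. With one queue for each ordered pair of distinct processes, it gives message sequence charts (MSCs) and communicating finite-state machines.

First-order logic (FO) has predicates for processes and letters, and the relations $=,\to,\lhd_c,\le$. The logic FO+MOD adds the quantifiers "the number of $y$ satisfying $\Phi$ is congruent to $r$ modulo $q$". An EMSO sentence has the form $\exists X_1\dots\exists X_n\,\Phi$ with $\Phi$ in FO.

**Theorem 1.** *For every architecture and every set $L$ of behaviours, the following are effectively equivalent.*

1. *$L$ is accepted by an automaton.*
2. *$L$ is definable in EMSO without $\le$.*
3. *$L$ is definable in EMSO with $\le$.*
4. *$L$ is definable by a sentence $\exists X_1\dots\exists X_n\,\Phi$, where $\Phi$ is in FO+MOD with $\le$.*

**Corollary 2.** *For every $k$, visibly pushdown automata with $k$ stacks accept exactly the EMSO-definable sets of nested words with $k$ stacks. This holds with or without the linear order, and with or without modular counting.*

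### Previous results

- **Queues only.** For MSCs, Bollig and Leucker [9] proved (1)⇔(2). Bollig, Fortin and Gastin [6] proved (1)⇔(3), which is the theorem improved here. Their journal version [7] also treats infinite MSCs. The present paper, like [6], concerns finite behaviours.
- **One process, one stack.** Automata capture all of MSO (Alur and Madhusudan [2]).
- **One process, two stacks.** Bollig [5] proved (1)⇔(2). His logic has no order relation, and he notes that his construction "fails as soon as a third stack comes into play".
- **Restricted behaviours.** Automata capture MSO under a bound on channels [13] or on phases [15]. Theorem 1 assumes no bound.

To my knowledge, three parts of Theorem 1 are new: (2)⇒(1) for three or more stacks and for general mixtures of stacks and queues, (3)⇒(1) already for two stacks, and (4)⇒(1) already for MSCs.

The theorem does not extend to full MSO [5, 9]. It also fails for unordered channels. Indeed, an accepting run on sufficiently many messages from one process to another gives two of them the same content. Exchanging their receive events preserves the run, so the FO property "the messages arrive in order" is not recognisable.

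### Method

The proof in [6] rests on the fact that paths through FIFO channels are monotone, which is false with stacks. We instead eliminate quantifiers, letting the automaton build auxiliary stacks and queues inside its input.

The task reduces to counting the occurrences of a pattern with $m$ variables. If an edge of the pattern crosses a given cut, we fold the input along the crossing edges. This identifies two variables and allows induction on $m$ (Section 5). Substitution (Section 6) and a tree that visits the stacks in round-robin order (Section 7) reduce the general case to this one.

Several ingredients adapt known ideas:

- Our rewirings combine tiling systems [16] with paths of bounded congestion, as in [4].
- Lemma 3 is a variant of the alternating colouring in [6].
- Quantifier elimination in an expanded structure is in the spirit of [12].
- Section 6 is a Feferman–Vaught argument, with a simple instance of Colcombet's evaluation of products along tree paths [11].
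- Section 7 uses Baker's shifting [3]. Its tree was suggested by the decompositions in [10, 14].

The only external theorem we use is that MSO sentences on words with one well-nested matching translate effectively into nested-word automata [2].

## 2. Layouts and rewirings

Throughout, "bounded" means bounded independently of the input structure.

A *layout* is a nonempty finite linear order of *positions*, with finitely many unary predicates (*marks*) and finitely many binary relations. Each relation $E$ is a partial injection with $x<E(x)$, and is declared to be one of the following:

- a *queue*: $x<x'$ implies $E(x)<E(x')$;
- a *stack*: we never have $x<x'<E(x)<E(x')$.

We call $(x,E(x))$ an *edge*, with *source* $x$ and *target* $E(x)$.

A *network* is a finite multigraph with vertex labels from a fixed finite set. The edge ends at each vertex have distinct names (*ports*) from a fixed finite set, and the label lists the ports in use. A layout is viewed as a network through its successor edges and its relation edges.

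A *rewiring* consists of finitely many edge colours, each with a finite number of *tracks*, and finitely many *tiles*. A tile specifies:

- a vertex label, and a colour for each of its ports;
- finitely many labelled output vertices, said to be *hosted* at the vertex;
- a perfect matching on the set formed by the ports of these output vertices and the tracks of the incident edges.

A *run* on a network assigns to each vertex a tile with its label, so that both ends of every edge get the same colour. The tracks then join up into paths, called *wires*, and cycles, which are discarded. The *output* is the network of output vertices, with one edge per wire.

Thus a rewiring can guess bounded information, check it along edges, create boundedly many vertices per host, and connect them by wires that use each edge boundedly often. It can keep its input alongside its output. On a disjoint union it acts on each component separately. Rewirings compose: annotate each track of the first with a colour of the second, split it into the corresponding number of tracks, and choose the tiles of the second at the hosts.

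We use two phrases for a given class of inputs.

- We can *check* a property if some rewiring has a run exactly on the inputs with that property.
- We can *construct* an object if some rewiring has a run on every input, and every run produces such an object.

On a layout, the successor edges let us make boundedly many global choices, and draw boundedly many wires between marked positions. By [2], we can check any MSO property of the order, the marks and **one** stack. (A position that is both a target and a source is treated as two consecutive positions.) By guessing and checking, we can also mark any set definable in this way. We call these operations *regular*.

A partial injection is *monotone* if it is increasing or decreasing.

**Lemma 3.** *Suppose a layout is given with additional network edges forming a monotone partial injection $\mu$ on its positions. We can mark the sets on which $\mu(x)>x$, $\mu(x)=x$ and $\mu(x)<x$.*

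*Proof.* Guess the three sets. It suffices to check statements of the form "$\nu(x)>x$ for all $x\in X$" and "$\nu(x)\ge x$ for all $x\in X$", where $\nu\in\{\mu,\mu^{-1}\}$ and $X$ is a nonempty marked subset of its domain.

If $\nu$ is decreasing, the inequality holds on $X$ iff it holds at $\max X$. Mark this position and its image, and compare them by a regular check.

Let $\nu$ be increasing. Split each position into a sending half and a receiving half. Put the receiving half first for the strict inequality, and last for the weak one. The restriction of $\nu$ to $X$ now gives sends $s_1<\dots<s_n$, receives $r_1<\dots<r_n$, and edges $s_ir_i$. We must check that $s_i<r_i$ for all $i$.

Guess a partition into consecutive intervals $I_1,\dots,I_t$, labelled by the parity of their index. Check that exactly $I_1,\dots,I_{t-1}$ contain sends, that exactly $I_2,\dots,I_t$ contain receives, and that every edge $s_ir_i$ joins opposite parities.

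Suppose the checks succeed. In the parity sequence of the sends, the $j$th maximal constant segment consists of the sends in $I_j$. In that of the receives, it consists of the receives in $I_{j+1}$. The two sequences are complementary, so every send in $I_j$ is received in $I_{j+1}$.

Conversely, suppose $s_i<r_i$ for all $i$. Start $I_1$ at the first position. As long as there is a send at or after the start of $I_j$, start $I_{j+1}$ at the receive of the first such send. This partition passes the checks. ∎

## 3. Evaluable functions

An *extension* of a layout $W$ is a layout obtained by adding positions, marks, stacks and queues, with the original positions marked. When a rewiring outputs an extension, we require each original position to be hosted at itself.

A *program* is a finite decision tree with input variables $\bar x$ and two kinds of instructions.

- A *test* branches on a quantifier-free formula in the variables bound so far.
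- A *lookup* binds new variables $\bar z$ to the unique solution of a quantifier-free formula in $\bar z$ and the earlier variables.

A leaf returns a constant or the value of a variable.

Let $f^W(\bar x)$ be a possibly partial function of positions of $W$. Its values are either positions or elements of a fixed finite set. We call $f$ *evaluable* on a class $\mathcal C$ if there is a program such that, from every $W\in\mathcal C$, we can construct an extension on which this program computes $f^W$. On inputs in the domain of $f^W$, each lookup that is reached must have exactly one solution.

We use two basic facts.

**(A) Subroutines.** Suppose that from $W$ we can construct layouts $Z_1,\dots,Z_s$, together with edges forming finitely many monotone partial injections from $W$ to the $Z_i$. Then a program may follow these maps in either direction, and call functions that are evaluable on the $Z_i$.

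To see this, construct the required extensions $Z_i'$ and output the concatenation $WZ_1'\cdots Z_s'$, with separate relation symbols for each factor. An increasing injection becomes a queue, and a decreasing one becomes a stack. Relativise the lookups to the appropriate $Z_i'$. In particular, taking $Z_i=W$ lets us combine finitely many evaluable functions. We use (A) without further mention.

**(B) Writing constants.** If a finite-valued function without arguments is evaluable, we can mark every position with its value. In the extension, guess a branch of the program, mark one position for each variable, and check the conditions on the branch. Only the branch actually taken passes.

A partition of a set of positions is *noncrossing* if there are no $a<b<a'<b'$ with $a,a'$ in one class and $b,b'$ in another.

**Lemma 4.** *Consider layouts with a noncrossing partition of a marked set, given by the stack that links consecutive members of each class.*

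*(a) The map sending a position to the last member of its class is evaluable.*

*(b) Suppose that some designated relations have edges only within classes, and that with these relations every class is a layout in $\mathcal C$. Let $f$ be finite-valued and evaluable on $\mathcal C$. Then the map sending a nonempty tuple $\bar x$ within a class $C$ to $f^C(\bar x)$ is evaluable.*

*Proof.* Immediately after the last member of each class $x_1<\dots<x_n$, insert
$$x_n'\cdots x_1'\ \ \alpha\ \ x_1''\cdots x_n''\ \ \omega .$$
Host $x_i'$ and $x_i''$ at $x_i$, host $\alpha$ at $x_1$, and host $\omega$ at $x_n$. The new successor edges use each link of the class twice.

Add the relations $x\mapsto x'$, $x'\mapsto x''$ and $\alpha\mapsto\omega$. The last two are clearly stacks. For the first, the edges of one class are nested. Of any two classes, one has no member of the other between its extremes, so its edges lie in an interval containing no end of the other's edges. Hence the first relation is also a stack. Add the successor relation as a further stack.

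From $x$, lookups find $x''$ and then the pair $(\alpha,\omega)$ enclosing it. For (a), go to the predecessor $x_n''$ of $\omega$, and from there back to $x_n$.

For (b), copy the marks and designated relations to $x_1''\cdots x_n''$. Apply the rewiring for $f$ to each copy separately. Splice its output between $\alpha$ and $\omega$, using two wires along the copy. The outputs occupy disjoint intervals, so their relations together still form stacks and queues. Run the program for $f$ with lookups restricted to the interval between $\alpha$ and $\omega$. ∎

A *bracketed layout* has additional positions, called *brackets*, matched in pairs by an additional stack. One pair encloses everything, and every pair encloses some non-bracket position. This defines an ordered tree. Its leaves are the non-bracket positions. Its inner nodes are the pairs, each represented by its opening bracket. A node counts as its own ancestor.

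**Lemma 5.** *In a bracketed layout we can wire consecutive siblings. The following functions are evaluable:*

- *the lowest proper ancestor $\mathrm{up}_U(v)$ of $v$ in a marked set $U$ of inner nodes containing the root, and in particular the parent of $v$;*
- *the lowest common ancestor of two nodes;*
- *the child of a node that lies above a given proper descendant.*

*Proof.* Assign the closing bracket of each $u\in U$ to $u$. Assign every other position, except the first, to the innermost $U$-pair strictly enclosing it. This is a noncrossing partition. The next member of a class is reached by a successor edge, preceded by a jump to the closing bracket if we are at the opening bracket of a $U$-node. So we can wire the links. When $U$ consists of all inner nodes, they include the sibling links.

The last member of the class of $v$ is the closing bracket of $\mathrm{up}_U(v)$. So Lemma 4(a) computes $\mathrm{up}_U$, and does so by a sequence of lookups without tests.

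Ancestry is decided by comparing positions with brackets. If neither of $v,v'$ is an ancestor of the other, there is exactly one pair of distinct nodes $w,w'$ that have the same parent and are ancestors of $v,v'$ respectively. A single lookup finds them, together with their closing brackets (if any) and the uniquely determined positions used to compute their parents. This gives the lowest common ancestor. The last function is found in the same way. ∎

## 4. Reduction to counting patterns

Theorem 1 will follow from this quantifier elimination result.

**Theorem 6.** *The truth value of every FO+MOD formula over the order, marks and relations of a layout is evaluable on the class of all layouts.*

Fix a common multiple $q\ge2$ of the moduli in the formula. Let $\mathbb S=\mathbb B\times\mathbb Z/q$, where $\mathbb B$ is the Boolean semiring. The map $n\mapsto[n]=(n>0,\ n\bmod q)$ is a semiring homomorphism from $\mathbb N$ to $\mathbb S$.

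An *$m$-query* $\varphi(\bar x;\bar y)$ has *parameters* $\bar x$ and *counted variables* $\bar y$, the latter taken from $y_1,\dots,y_m$. It is a conjunction of:

- comparisons ($<$ or $=$) between any variables;
- marks and negated marks;
- positive edge atoms $E(y_i,y_j)$ between counted variables.

Put $\#\varphi(\bar x)=[n]$, where $n$ is the number of solutions $\bar y$.

**Proposition 7.** *For every query $\varphi$, the function $\#\varphi$ is evaluable on all layouts.*

**Lemma 8.** *Suppose the sources of each relation are marked. Then the number of solutions $\bar y$ of a quantifier-free formula $\theta(\bar x,\bar y)$ is a fixed finite sum of numbers of solutions of queries with parameters $\bar x$.*

*Proof.* Split $\theta$ into mutually exclusive conjunctions, each fixing the order of the variables and the truth values of the other atoms. In edge literals, replace each parameter $x$ by a new counted variable constrained to equal $x$. Replace $\neg E(y,y')$ by three exclusive alternatives: $y$ is not a source of $E$; or $E(y,z)\wedge z<y'$; or $E(y,z)\wedge y'<z$. In the last two, $z$ is a new counted variable. Every new variable is uniquely determined, so the count is preserved. ∎

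*Proof of Theorem 6 from Proposition 7.* Use induction on the formula. Atoms and Boolean connectives are immediate.

Suppose a program evaluates $\Phi(\bar x,y)$ in an extension $W'$. For a branch $\beta$ returning "true", let $\theta_\beta(\bar x,y,\bar z)$ say that $y$ is an original position and that all test outcomes and lookup conditions on $\beta$ hold. Given $\bar x$ and an original position $y$, this formula has exactly one solution $\bar z$ if the program follows $\beta$, and none otherwise.

So the number $n$ of $y$ satisfying $\Phi$ is the sum, over these branches, of the numbers of solutions $(y,\bar z)$ of $\theta_\beta$. By Lemma 8 and Proposition 7, applied to $W'$, the value $[n]$ is evaluable. It decides both the existential and the modular quantifiers. ∎

### The induction for Proposition 7

We make **two passes** through Sections 5–7. In the first, "query" means "query without parameters". In the second, parameters are allowed. The completed first pass gives the following fact, which is used only in the second.

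**(C) Writing unary functions.** If a total finite-valued function $f(x)$ is evaluable, we can mark every position $x$ with $f(x)$.

Indeed, guess these marks. In the extension, the statement "for some original $x$, the program follows a branch whose result differs from the guess at $x$" is an existential sentence. Its truth value is evaluable by Lemma 8 and the first pass. By (B), we can check that it is false.

Within each pass we use induction on $m$, for all signatures at once. A $0$-query is just a test. **Until the end of Section 7, fix the pass and $m\ge1$, and assume Proposition 7 for the $(m-1)$-queries of that pass.**

Call a class of layouts *tame* if $\#\varphi$ is evaluable on it for every $m$-query $\varphi$. Here the members may carry arbitrary further marks, which $\varphi$ may use. We must show that the class of all layouts is tame.

Layouts with at most two positions form a tame class: look up the first and last position and test. A finite union of tame classes is tame, provided a mark says which class the layout belongs to. All unions below carry such a mark.

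## 5. Folding along a cut

**Lemma 9.** *Consider layouts $W=LR$ with a marked prefix $L$ and the complementary suffix $R$. Let $\varphi$ be an $m$-query that prescribes, for each variable, whether it lies in $L$ or in $R$. Suppose $\varphi$ contains an atom $E(y_i,y_j)$ with $y_i$ in $L$ and $y_j$ in $R$. Then $\#\varphi$ is evaluable on all such layouts.*

*Proof.* The value is $0$ if a parameter is on the wrong side, or if no $E$-edge crosses the cut. We can detect both situations, so assume neither occurs.

Let the crossing $E$-edges be $(l_1,r_1),\dots,(l_n,r_n)$, with $l_1<\dots<l_n$. The $r_t$ increase if $E$ is a queue and decrease if $E$ is a stack. Let $R^*$ be $R$ in the first case, and its reversal in the second. Write
$$L=L_0\,l_1\,L_1\cdots l_n\,L_n,\qquad R^*=R_0\,r_1\,R_1\cdots r_n\,R_n .$$
Identify $l_t$ and $r_t$ to a single position $z_t$, and form the linear order
$$Z=L_0R_0\,z_1\,L_1R_1\cdots z_n\,L_nR_n .$$
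The natural injections $h_L:L\to Z$ and $h_R:R\to Z$ are monotone.

We can construct $Z$ and these injections. Host $z_t$ at $l_t$, and every other position at itself. The segments $L_t$ and $R_t$, together with the one or two crossing $E$-edges that bound them, form a connected subnetwork of $W$. At most three new successor edges need to be routed in it, and their routes depend only on which of the two segments are empty. Each edge of $W$ lies in at most two of these subnetworks. Any wire ending at $r_t$ is continued to $l_t$ along the crossing edge.

Mark each position of $Z$ with whether it has a preimage in $L$, whether it has one in $R$, and the marks of these preimages. Transport each relation $F$ of $W$ as follows.

- The $F$-edges within $L$ give a relation of the same kind on $Z$.
- So do the $F$-edges within $R$, after inversion if $R$ was reversed.
- The $F$-edges from $L$ to $R$ form a monotone map, and so give a monotone partial injection $\mu_F$ on $Z$. By Lemma 3, split it into its forward part $F^+$, the inverse $F^-$ of its backward part, and a marked set $\mathrm{Fix}_F$ of fixed points. Both $F^+$ and $F^-$ are queues if $\mu_F$ is increasing, and stacks if it is decreasing. The case depends only on the kinds of $E$ and $F$.

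Thus $Z$ is a layout.

Now translate $\varphi$ along $h_L$ and $h_R$. Atoms whose variables lie on one side translate directly. Comparisons between different sides are constants, and edge atoms from $R$ to $L$ are false. An atom $F(y,y')$ from $L$ to $R$ splits into the exclusive alternatives
$$F^+(y,y'),\qquad F^-(y',y),\qquad y=y'\wedge\mathrm{Fix}_F(y).$$
This expresses $\#\varphi$ as a sum of counts of queries on $Z$, taken at the images of the parameters.

The map $\mu_E$ is the identity on $\{z_1,\dots,z_n\}$. So only the third alternative can hold for $E(y_i,y_j)$, and we may substitute $y_i$ for $y_j$. All remaining summands are then $(m-1)$-queries, and they have no parameters if $\varphi$ has none. The induction hypothesis applies. ∎

## 6. Substitution

Consider a bracketed layout in which every edge, apart from the bracket matching, joins two sibling leaves. The *part* $P_u$ of an inner node $u$ is the layout formed by the children of $u$, with their marks and the edges between them. By Lemma 5 we can construct the disjoint union of the parts. Hence we can apply a rewiring to all parts simultaneously.

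**Lemma 10.** *Let $\mathcal C$ be tame and let $\varphi$ be an $m$-query. On bracketed layouts as above whose parts all lie in $\mathcal C$, the function $\#\varphi$, computed in the layout of leaves, is evaluable.*

*Proof.* Let $V_u$ be the layout of leaves below a node $u$, restricted to the signature of $\varphi$. For a tuple $\bar a$ in $V_u$, let the *profile* $\pi(u,\bar a)$ be the vector of the values $\#\psi(\bar a)$ in $V_u$. Here $\psi$ ranges over the finitely many $m$-queries in this signature with the appropriate parameters. Only subtuples of the input will occur, so there are finitely many profiles.

Write $\lambda(u)$ for the profile of the empty tuple. Let $P_u^\lambda$ be $P_u$ with each child $w$ marked by $\lambda(w)$.

**Composition.** Let $u$ be an inner node, and let $\bar w$ list the children of $u$ above the entries of $\bar a$. We claim:

> (∗) The profile $\pi(u,\bar a)$ is determined by the values at $\bar w$ of finitely many $m$-queries on $P_u^\lambda$, together with the profiles $\pi(w,\bar a|_w)$ for $w$ in $\bar w$.

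Here $\bar a|_w$ is the subtuple lying below $w$.

Given a solution $\bar y$ of a query $\psi$, let $\bar w'$ list the children of $u$ above its entries. Classify the solutions by the order type of $(\bar w,\bar w')$, including equalities, and by the $\lambda$-labels of $\bar w'$. Fix one such case. It divides the variables into groups, one for each child used.

Comparisons between different groups are decided by the order type, and we discard the case if one fails. An edge atom between different groups holds iff it holds between the corresponding children in $P_u$, because edges join sibling leaves. So the admissible tuples $\bar w'$ are the solutions of an $m$-query on $P_u^\lambda$.

For each admissible $\bar w'$, the groups choose their leaves independently. The number of choices for a group below $w$ is the count in $V_w$ of the restriction of $\psi$ to that group. Its image in $\mathbb S$ is an entry of $\lambda(w)$ if the group has no parameter, and of $\pi(w,\bar a|_w)$ otherwise. Multiplying these entries by the count of admissible tuples, and summing over the cases, proves (∗).

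**Writing $\lambda$.** Guess $\lambda$ and check it directly at the leaves. By tameness and (B), we can compute the required parameter-free counts in every part, using the guessed labels. Check (∗) with the empty tuple at every inner node. By induction on height, exactly the correct labelling passes.

The label of the root now answers all queries without parameters. This finishes the proof in the first pass. Assume from now on that we are in the second.

**One step upwards.** Let $w$ be a child of $u$, and let the nonempty tuple $\bar a$ lie entirely below $w$. Each term in the expansion above has exactly one factor from $\pi(w,\bar a)$. Hence
$$\pi(u,\bar a)=M_w\,\pi(w,\bar a)$$
for a matrix $M_w$ over $\mathbb S$. For each length of $\bar a$, this matrix is determined by the values at $w$ of one-parameter $m$-queries on $P_u^\lambda$. By tameness and (C), we can mark every non-root node $w$ with its matrices.

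In the row of $\psi$, the solutions lying entirely below $w$ contribute the entry of $\psi$ itself, with coefficient $1$. All other terms involve queries with fewer counted variables. So $M_w$ is triangular, with ones on the diagonal.

**Many steps upwards.** We show that a program can compute $\pi(u,\bar a)$ from $\pi(v,\bar a)$ whenever $u$ is an ancestor of $v$. We treat the two components of $\mathbb S$ separately.

Modulo $q$, the matrices are invertible. Guess and check labels with $G(\mathrm{root})=I$ and $G(w)=G(\mathrm{parent}(w))M_w$. Then
$$\pi(u,\bar a)\equiv G(u)^{-1}G(v)\,\pi(v,\bar a)\pmod q .$$

In the Boolean component, $M_w\sigma\ge\sigma$ for every vector $\sigma$. Start with $w=v$, and let $\sigma$ be the Boolean component of $\pi(v,\bar a)$. Find the lowest ancestor $w'$ of $w$ that is the root or satisfies $M_{w'}\sigma\ne\sigma$. There are finitely many possible $\sigma$, so a test at $w$ and Lemma 5 do this. If $w'$ is not strictly below $u$, return $\sigma$. Otherwise repeat with the vector $M_{w'}\sigma$ and the parent of $w'$. Each repetition strictly increases $\sigma$, so there are boundedly many.

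**The program.** We compute $\pi(u,\bar a)$ for nonempty $\bar a$ by recursion on its length. Find the lowest common ancestor $v$ of $\bar a$.

If $v$ is a leaf, its marks determine $\pi(v,\bar a)$. Otherwise, find the children $\bar w$ of $v$ above $\bar a$. Each $\bar a|_w$ is a proper subtuple, so we obtain $\pi(w,\bar a|_w)$ recursively. The sets of siblings form a noncrossing partition. So tameness and Lemma 4(b) let us evaluate the queries on $P_v^\lambda$ at $\bar w$, and (∗) gives $\pi(v,\bar a)$.

Finally, move upwards from $v$ to $u$ as above. Taking $u$ to be the root gives $\#\varphi$. ∎

A *block partition* is a partition of a layout into consecutive intervals $B_1,\dots,B_n$, given by marks.

**Corollary 11.** *Let $\mathcal C$ be tame. Among the layouts with a block partition in which every block induces a member of $\mathcal C$, the following classes are tame:*

*(a) those with no edges between different blocks;*

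*(b) for fixed $K$, those with at most $K$ blocks and arbitrary edges between them.*

*Proof.* (a) Insert brackets as follows:
$$[\,(B_1)\,[\,(B_2)\cdots[\,(B_n)\,]\cdots]\,].$$
Wire the $j$th round pair along $B_j$. Host both brackets of the $j$th square pair at the first position of $B_j$. The successor edges between the final closing brackets then run once backwards along the layout. Every part is a block or has at most two positions, so Lemma 10 applies.

(b) Mark each position with its block number, and split the query into a sum according to the blocks of its variables. If a summand has no edge atom between different blocks, delete all edges between blocks and use (a). Otherwise the summand is unsatisfiable, or Lemma 9 applies at a block boundary. ∎

## 7. Decomposing an arbitrary layout

### 7.1 Round-robin trees

Fix a layout with a block partition, and stacks $E_0,\dots,E_{k-1}$, where $k\ge1$ and indices are read modulo $k$. We consider ordered trees whose leaves are the blocks, in order. The root is an inner node of depth $0$. We use two conditions.

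- **(T1)** For every inner node of depth $d\ge1$, its first and last children are leaves, and it has a leaf sibling immediately on each side. Some $E_d$-edge, called its *spanning edge*, goes from the left one of these siblings to the right one.
- **(T2)** For every inner node $u$ of depth $d-1$, every $E_d$-edge with both ends below $u$ has its ends in children of $u$ whose indices differ by at most $2$.

**Lemma 12.**

*(a) Some tree satisfies (T1) and (T2).*

*(b) There is a rewiring whose outputs are exactly the bracketings of the input by trees satisfying (T1).*

*(c) Assume (T1). If an edge of some $E_i$ has an end in a block of depth $d$, then both its ends lie below the ancestor of that block at depth $\max(0,d-k-1)$.*

*Proof.* (a) Build the tree from the root downwards. Let $u$ be an inner node of depth $d-1$, viewed as an interval of blocks. An $E_d$-edge with both ends in $u$ *covers* the blocks strictly between the blocks of its ends. The children of $u$ are its uncovered blocks, as leaves, and its maximal intervals of covered blocks, as inner nodes. The first and last blocks of $u$ are uncovered, so the construction terminates.

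Take a covered block and the outermost edge $e$ covering it. If another edge covered the block of an end of $e$, it would enclose $e$, since $E_d$ is a stack. This contradicts the choice of $e$. So the blocks of both ends of $e$ are uncovered, and $e$ covers exactly one inner child. This proves (T1).

Of any two consecutive children of $u$, at least one is an uncovered block. No $E_d$-edge within $u$ passes over such a block. This proves (T2).

(b) Guess a set of edges of the $E_i$. By regular operations, check that each has a whole block strictly between its ends. Check also that each block contains the source of at most one chosen edge, and the target of at most one.

For each chosen $E_i$-edge, insert an opening bracket just after the block of its source and a closing bracket just before the block of its target. Give both brackets colour $i$, and wire them together through the edge. Each block carries at most two such wires. Check that no two brackets are adjacent.

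Since $E_i$ is a stack, the wired pairs of colour $i$ are well nested. The entire bracket word is a shuffle of balanced words, so it is balanced. Check with a finite automaton that the colour of every bracket is congruent modulo $k$ to its nesting depth in this entire word. Outermost brackets have depth $1$.

The usual matching of the entire word pairs brackets of equal depth, and hence of equal colour. Its restriction to colour $i$ is therefore a well-nested matching of the brackets of that colour. A balanced word has only one such matching. So the usual matching is exactly the wired one, and all wired pairs together form a single stack.

Add the root pair. As no two of the inserted brackets are adjacent, the resulting tree satisfies (T1). Conversely, every tree satisfying (T1) arises by choosing one spanning edge for each non-root inner node.

(c) There is nothing to prove if $d\le k+1$. Otherwise, one of the ancestors at depths $d-1,\dots,d-k$, say $v$, has its spanning edge in $E_i$. Our edge has an end strictly inside this spanning edge, and so is nested in it. Both its ends therefore lie in $v$ or in the two neighbouring siblings of $v$. The parent of $v$ has depth at least $d-k-1$. ∎

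### 7.2 Removing the stacks

Given a block partition, call an edge *short* if the indices of the blocks of its ends differ by at most $2$. Let $J$ be a set of stack symbols. Define $\mathrm{Seq}_J(\mathcal C)$ to be the class of layouts with a block partition such that every block induces a member of $\mathcal C$, and every edge of a relation outside $J$ is short.

**Lemma 13.** *If $\mathcal C$ is tame, then so is $\mathrm{Seq}_J(\mathcal C)$.*

*Proof.* We use induction on $|J|$, for all $\mathcal C$ at once.

We apply the following observation twice. Suppose the positions carry labels from a finite set. Then an $m$-query splits into a sum of $m$-queries, each fixing the label of every counted variable. A given summand *uses* at most $m$ labels. Deleting edges that have an end with an unused label does not change its count.

**Step 1: short edges.** Label each position with its block index modulo $2m+1$, and fix a summand. Choose a residue $\rho$ different from $s+1$ and $s+2$ for every used label $s$.

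Delete each edge of a relation outside $J$ that joins different blocks and has an end with an unused label. Since these edges are short, the labels of their ends identify them. Group the blocks into *windows*, starting a new window at each index congruent to $\rho$. By the choice of $\rho$, no remaining edge of a relation outside $J$ joins different windows.

Each window has at most $2m+1$ blocks, and the edges inside blocks are unchanged. So the windows lie in a tame class, by Corollary 11(b). Replacing blocks by windows, and $\mathcal C$ by this class, we may assume that **only edges of relations in $J$ join different blocks**. If $J=\emptyset$, Corollary 11(a) finishes the proof.

**Step 2: the tree.** Let $J=\{E_0,\dots,E_{k-1}\}$ and $K=km+1$. Guess a tree satisfying (T1), using Lemma 12(b). Label each position with the depth of its block modulo $K$, and split the query according to these labels. We treat each summand as follows.

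Choose a residue $\rho$ modulo $K$ different from $d-1,\dots,d-k$ for every used label $d$. Delete each edge that joins different blocks and has an end with an unused label. These are stack edges, so regular operations identify them. *Keep* the root and the inner nodes of depth congruent to $\rho$. The kept brackets define a bracketed layout whose leaves are the original positions.

Every remaining edge joins siblings in this bracketed layout. This is clear for edges within a block. Consider a remaining edge between distinct blocks $B$ and $B'$, and let $d$ be the depth of $B$ in the guessed tree. By Lemma 12(c), the nodes strictly between $B$ and the lowest common ancestor of $B$ and $B'$ have depths in $\{d-k,\dots,d-1\}$. The label of $B$ is used, so none of these nodes is kept. The same holds for $B'$. Hence $B$ and $B'$ have the same lowest kept ancestor.

**Step 3: the parts.** A part consists of some blocks, and of single positions representing kept nodes. The nodes that were not kept group these into a hierarchy of intervals of height at most $K$. As the height is bounded, we can record the hierarchy by marks on the part, including the original depths modulo $k$.

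In each part, check (T2) for the inner nodes of its hierarchy and the remaining edges. For each $E_i$ this is a regular check, since the hierarchy is now given by marks. The tree of Lemma 12(a) passes these checks for every summand. So at least one guess succeeds.

Let $\mathcal C_0$ be the union of $\mathcal C$ and the class of one-position layouts, and put
$$\mathcal C_{h+1}=\mathcal C_0\ \cup\ \bigcup_{E\in J}\mathrm{Seq}_{J\setminus\{E\}}(\mathcal C_h).$$
Each $\mathcal C_h$ is tame, by the induction hypothesis on $|J|$.

Suppose the checks succeed. Consider an inner node of a hierarchy, of original depth $d-1$, partitioned into its children. Its $E_d$-edges are short by (T2), and edges of relations outside $J$ stay within children. By induction on height, every interval of height at most $h$ in the hierarchy induces a member of $\mathcal C_h$. The recorded hierarchy supplies the required marks.

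So every part lies in $\mathcal C_K$, and Lemma 10 evaluates the summand. ∎

### 7.3 Removing the queues

**Lemma 14.** *The class of all layouts is tame.*

*Proof.* Let $J$ be the set of all stack symbols. For a set $Q$ of queue symbols, let $\mathcal L_Q$ be the class of layouts in which all other queues are empty. We show that $\mathcal L_Q$ is tame by induction on $|Q|$. For $Q=\emptyset$, apply Lemma 13 with singleton blocks.

Let $Q\ne\emptyset$. Every member of $\mathcal L_Q$ has a block partition with these two properties:

1. Every queue edge ends in the block of its source or in the next block.
2. For every block, some queue in $Q$ has no edge inside that block.

To see this, suppose the blocks up to position $t$ have been chosen, starting with $t=0$. If no queue edge $(a,b)$ satisfies $a\le t<b$, take $\{t+1\}$ as the next block. Otherwise choose such an edge with $b$ maximal, say in the queue $E$, and take $(t,b]$ as the next block. Maximality gives property 1. An $E$-edge $(a',b')$ inside $(t,b]$ would satisfy $a<a'$ and $b'\le b$, which is impossible in a queue. This gives property 2.

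Guess a block partition, and a missing queue for each block. We check property 1 for each queue $E$ as follows. In every block other than the last that contains a source of $E$, let $x$ be the last such source. Wire $E(x)$ to the last position of the block following that of $x$, by going back along the edge to $x$ and then forwards along the layout. Each successor edge is used at most twice.

These wires form an increasing partial injection $\nu$. Property 1 holds for $E$ iff $\nu(y)\ge y$ throughout the domain of $\nu$, which Lemma 3 lets us check. Given property 1, the parities of the block indices show which queue edges lie inside blocks. So we can check property 2 as well.

With a verified partition, the layout belongs to
$$\mathrm{Seq}_J\Big(\bigcup_{E\in Q}\mathcal L_{Q\setminus\{E\}}\Big).$$
This class is tame by the induction hypothesis and Lemma 13. ∎

Lemma 14 completes the induction on $m$ in each pass. This proves Proposition 7, and hence Theorem 6.

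## 8. Proofs of the main results

*Proof of Theorem 1.* For (1)⇒(2), use one set variable per transition, and express the conditions on an accepting run in FO without $\le$. The implications (2)⇒(3)⇒(4) are trivial. We prove (4)⇒(1).

View a behaviour as a network through its process edges and its $\lhd_c$-edges. Add one *hub* vertex, joined to the last event of each nonempty process.

From this network we construct a layout by concatenating the processes in a fixed order. The wire from the end of one process to the start of the next nonempty process passes through the hub, and then backwards along the latter process. Invert $\lhd_c$ if its reader precedes its writer in the fixed order. Each data structure is now a stack or a queue of the layout.

The process orders and $\to$ are FO-definable in this layout. So is happened-before. Indeed, if a causal path returns to a process, the portion between the two visits can be replaced by a path along that process. So it suffices to consider paths that visit each process at most once, and these are described by a finite disjunction of existential formulas.

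Given $\exists X_1\dots\exists X_n\,\Phi$, guess the $X_i$ as marks. Then $\Phi$ becomes an FO+MOD sentence about the layout. By Theorem 6 and (B), we can check that it is true. Composing these steps gives a rewiring that has a run exactly on the networks of the behaviours in $L$.

An automaton simulates the runs of this rewiring and ignores their outputs:

- Its state after an event is the colour of the edge to the next event or to the hub.
- Its messages are the colours of the $\lhd_c$-edges.
- A fresh initial state represents the absence of an incoming process edge.
- Its transitions are those allowed by the tiles for events.
- Its accepting tuples are those allowed by the tiles for the hub, with the initial state standing for an empty process.

This automaton accepts $L$. All the constructions are effective. ∎

*Proof of Corollary 2.* Apply Theorem 1 to one process with $k$ stacks. The nested words of [5] may also contain unmatched calls and returns, which we regard as internal events. A visibly pushdown automaton can simulate the resulting automaton as follows.

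It recognises an unmatched return by the empty stack. It guesses which calls are unmatched, and pushes for them a symbol that cannot be popped. For each stack it also keeps a bit saying whether that stack holds a call guessed to be matched. This bit is saved at every push and restored at the matching pop. Requiring all bits to be off at the end verifies the guesses.

The converse is again the description of runs by set variables. ∎

## References

1. C. Aiswarya, P. Gastin, K. Narayan Kumar. Verifying communicating multi-pushdown systems via split-width. ATVA 2014.
2. R. Alur, P. Madhusudan. Adding nesting structure to words. *J. ACM* 56(3), 2009.
3. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41(1), 1994.
4. M. Bojańczyk, M. Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. LICS 2016.
5. B. Bollig. On the expressive power of 2-stack visibly pushdown automata. *Logical Methods in Computer Science* 4(4:16), 2008.
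6. B. Bollig, M. Fortin, P. Gastin. It is easy to be wise after the event: communicating finite-state machines capture first-order logic with "happened before". CONCUR 2018; arXiv:1804.10076.
7. B. Bollig, M. Fortin, P. Gastin. Communicating finite-state machines, first-order logic, and star-free propositional dynamic logic. *J. Comput. Syst. Sci.* 115, 2021.
8. B. Bollig, P. Gastin. Non-sequential theory of distributed systems. arXiv:1904.06942.
9. B. Bollig, M. Leucker. Message-passing automata are expressively equivalent to EMSO logic. *Theoret. Comput. Sci.* 358, 2006.
10. R. Bourneuf, S. Thomassé. Bounded twin-width graphs are polynomially χ-bounded. arXiv preprint, 2023.
11. T. Colcombet. A combinatorial theorem for trees. ICALP 2007.
12. Z. Dvořák, D. Král', R. Thomas. Testing first-order properties for subclasses of sparse graphs. *J. ACM* 60(5), 2013.
13. B. Genest, D. Kuske, A. Muscholl. A Kleene theorem and model checking algorithms for existentially bounded communicating automata. *Inf. Comput.* 204(6), 2006.
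14. A. Gyárfás. On the chromatic number of multiple interval graphs and overlap graphs. *Discrete Math.* 55, 1985.
15. S. La Torre, P. Madhusudan, G. Parlato. A robust class of context-sensitive languages. LICS 2007.
16. W. Thomas. On logics, tilings, and automata. ICALP 1991.
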